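\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf Sharp bounds on the global delay in inverse spectral problems on star graphs and trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We study the recovery of Sturm--Liouville-type operators with a global delay $a$ on a tree from spectra obtained by changing the boundary conditions at the leaves. Buterin solved this problem for the star with three unit edges and $a=1.$ We prove that his two spectra determine the potential if and only if $a\ge1.$ On the star with $m\ge3$ unit edges, $m$ spectra suffice for $a\ge4/5,$ while for $a<4/5$ no collection of such spectra does. On an arbitrary compact tree of height $l,$ uniqueness holds for $a\ge2l/3.$ The constant $2/3$ is optimal, although its analogue for an interval is $2/5.$ For a class of stars with unequal edges, we find all delays for which uniqueness fails; this set may have an isolated point. Uniform stability is also established.

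\smallskip
Key words: functional-differential operator, global delay, metric tree, inverse spectral problem, isospectral potentials, uniform stability

\smallskip
2010 Mathematics Subject Classification: 34A55 34K29 34B45

\bigskip
{\large\bf 1. Introduction}
\bigskip

Operators on graphs whose delay passes through the internal vertices were introduced by Buterin \cite{But23}. We first recall their definition.

Let ${\cal T}$ be a compact metric tree with boundary vertices $v_0$ (the {\it root}) and $v_1,\ldots,v_d$ (the {\it leaves}). Put $|x|=\dist(v_0,x)$ and let $l=\max|x|$ be the {\it height} of ${\cal T}.$ We say that $x'$ lies {\it beyond} $x,$ and write $x'\ge x,$ if $x$ is on the path from $v_0$ to $x'.$ Fix $a\in(0,l).$ For $|x|>a,$ let $x-a$ be the point reached from $x$ by moving the distance $a$ towards the root. A {\it potential} is a complex-valued function $q\in L_2({\cal T})$ vanishing for $|x|<a.$ Consider the equation
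\begin{equation}\label{eq}
-y''(x)+q(x)y(x-a)=\lambda y(x),\quad x\in{\cal T},
\end{equation}
with derivatives taken away from the root. At each internal vertex, $y$ is continuous, and its derivative on the incoming edge equals the sum of its derivatives on the outgoing ones. The boundary conditions are
\begin{equation}\label{bc}
y(v_0)=0,\qquad U_j(y):=\alpha_jy(v_j)+\beta_jy'(v_j)=0,\quad (\alpha_j,\beta_j)\ne(0,0),\quad j=\overline{1,d}.
\end{equation}

For the star with three unit edges and $a=1,$ the paper \cite{But23} gives uniqueness, solvability and uniform stability for an inverse problem with two spectra. It also suggests that an additional spectrum may be needed for $a<1,$ that uniqueness should fail for small $a,$ and that other trees should be studied. Later, stars with any number of unit edges were treated in \cite{But23b}, where the condition at the root is varied, and in \cite{WYBD} for Dirac-type operators. In these works, the delay is at least the edge length, so the characteristic functions are affine in the potential. We are not aware of results on these inverse problems in the nonlinear case or on general trees.

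Here we settle the uniqueness question on equilateral stars for every $a,$ and find the optimal bound on $a/l$ in the class of all trees. The results are stated in Section~2. Sections~3 and~4 deal with characteristic functions on trees and on stars, respectively. Uniqueness and stability are proved in Section~5, and the counterexamples are constructed in Section~6.

\bigskip
{\large\bf 2. Inverse problems}
\bigskip

Let $\Lambda_0$ be the spectrum of (\ref{eq}), (\ref{bc}) with the Dirichlet condition at all leaves. For $k=\overline{1,d},$ let $\Lambda_k$ be the spectrum with the Neumann condition at $v_k$ and the Dirichlet condition at the other leaves. Eigenvalues are counted with their multiplicities as zeros of the characteristic function (see Section~3). The tree and the delay are assumed known.

\medskip
{\bf Inverse Problem 1.} Given $\Lambda_0,\Lambda_1,\ldots,\Lambda_d,$ find $q.$

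\medskip
For $a=0,$ Yurko \cite{Yur} proved uniqueness for this problem on every tree. On an interval $(d=1),$ uniqueness holds for $a\ge2l/5$ \cite{BY} (see also \cite{PVV}) and fails for $0<a<2l/5$ \cite{DB21,DB22}.

Denote by $\Gamma_d(c,b),$ $d\ge2,$ the star with a root edge of length $c$ and $d$ outer edges of length $b.$ The problem in \cite{But23} is to find $q$ on $\Gamma_2(1,1)$ from $\Lambda_1$ and $\Lambda_2$ alone. We call two potentials {\it indistinguishable} if they have the same spectrum for {\it every} choice of $U_1,\ldots,U_d.$

\medskip
{\bf Theorem 1. }{\it Let $a\in(0,2).$

(i) On $\Gamma_2(1,1),$ the spectra $\Lambda_1,\Lambda_2$ determine every potential if and only if $a\ge1.$ For $a<1,$ uniqueness fails even for real potentials of arbitrarily small norm.

(ii) On $\Gamma_d(1,1),$ the spectra $\Lambda_0,\ldots,\Lambda_d$ determine every potential if and only if $a\ge4/5.$ For $a<4/5,$ there exist distinct indistinguishable real potentials.}

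\medskip
The positive part of (i) is due to \cite{But23} for $a=1$ and is anticipated there for $a>1.$ We now turn to arbitrary trees. Let $\kappa(x)$ be the distance from $x$ to the nearest leaf beyond $x.$

\medskip
{\bf Theorem 2. }{\it (i) Let ${\cal T}$ be any compact tree and $a\ge2l/3.$ Then $\Lambda_0,\ldots,\Lambda_d$ uniquely determine $q.$ More generally, this is true if $\kappa(x)\le a/2$ whenever $|x|>a.$

(ii) For any $0<a<2l/3,$ there is a tree of height $l$ with two distinct indistinguishable real potentials. One can take any star $\Gamma_2(c,b)$ of this height with $2c<a<2b/3.$}

\medskip
Thus, branching can destroy uniqueness even for $a>l/2,$ when the problem on an interval is linear. On the other hand, the condition on $\kappa$ admits trees with arbitrarily small $a/l.$

Part (ii) of Theorem~1 is the case $b=c=1$ of the following criterion.

\medskip
{\bf Theorem 3. }{\it Let ${\cal T}=\Gamma_d(c,b)$ with $c\ge2b/3,$ and put
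$$
a^*=\max\Big\{\frac{2(c+b)}5,\ \min\Big\{\frac{2c}3,\frac{2(c+2b)}5\Big\}\Big\}.
$$
If $a<a^*$ or $a=c<b,$ then there is a one-parameter family of distinct indistinguishable real potentials. For all other $a,$ the spectra $\Lambda_0,\ldots,\Lambda_d$ uniquely determine $q.$}

\medskip
For example, on $\Gamma_d(1,5/4)$ uniqueness fails exactly for $a\in(0,9/10)\cup\{1\}.$

In what follows, a tilde marks objects related to a second potential $\tilde q,$ and a hat marks differences, e.g. $\hat q=q-\tilde q.$ Let $L$ be the total length of ${\cal T}$ and $\|\cdot\|$ the norm in $L_2({\cal T}).$

\medskip
{\bf Theorem 4. }{\it Let the spectra $\Lambda_k=\{z_{n,k}^2\}_{n\ge1}$ and $\tilde\Lambda_k=\{\tilde z_{n,k}^2\}_{n\ge1}$ be numbered so that
\begin{equation}\label{loc}
|z_{n,k}-\pi n/L|\le r,\quad |\tilde z_{n,k}-\pi n/L|\le r,\quad n\ge1,\quad k=\overline{0,d}.
\end{equation}
Under either assumption of Theorem~2(i), we have
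\begin{equation}\label{stab}
\|q-\tilde q\|\le C_r\Omega,\qquad \Omega:=\sum_{k=0}^d\|\{n(z_{n,k}-\tilde z_{n,k})\}_{n\ge1}\|_{l_2},
\end{equation}
where $C_r$ depends only on $r,$ $a$ and ${\cal T}.$ If, in addition, $\|q\|,\|\tilde q\|\le r,$ then (\ref{stab}) also holds in all uniqueness cases of Theorem~3.}

\medskip
The quantity $\Omega$ is of the same type as in \cite{But23}, where the proof rests on the results of \cite{But22} for asymptotically separated zeros. No separation is needed here. For $a=0,$ stability on trees and stars is studied in \cite{Bond,Kuz}.

We do not address the characterization of the spectra or the recovery from subspectra. The exact set of admissible delays for an individual tree outside Theorem~3 remains open.

\bigskip
{\large\bf 3. Characteristic functions on a tree}
\bigskip

Consider functions $y$ that belong to $W_2^2$ on each edge, obey the matching conditions and vanish at $v_0.$ Let the vector $\ell(y)\in{\mathbb C}^d$ consist of $y'(v_0)$ and, for each internal vertex, of the differences between the derivative on one fixed outgoing edge and those on the other outgoing edges. Let $Y^0=(Y_1^0,\ldots,Y_d^0)$ be the row of solutions of $-y''=\lambda y$ with $\ell(Y^0)=I,$ and let $Vf$ solve $-y''-\lambda y=f$ with $\ell(y)=0.$ Put $Qy(x)=q(x)y(x-a).$

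The value $Vf(x)$ depends only on $f$ on the path from $v_0$ to $x.$ Hence, $VQ$ and $QV$ are nilpotent, and the row $Y=(I+VQ)^{-1}Y^0$ is a basis of solutions of (\ref{eq}) in our class. The eigenvalues are the zeros of the {\it characteristic function}
$$
\Delta(\lambda)=\det UY,\qquad UY:=[U_j(Y_i)]_{j,i=1}^d,
$$
which is entire of order at most $1/2.$ Let $\Delta_k$ correspond to $\Lambda_k,$ and let $\Delta_k^0$ be the same function for $q=0.$ Throughout,
$$
\lambda=-s^2,\qquad \sigma={\rm Re}\,s,\qquad D_k(s)=\Delta_k(-s^2)/\Delta_k^0(-s^2).
$$

For $\sigma>0,$ let $R_k$ be the resolvent at $\lambda=-s^2$ of the $k$-th problem with $q=0,$ and let $G_k(x,x')$ be its kernel. We use the expansion \cite[Proposition~3.3]{KPS}, going back to Roth \cite{Roth}:
\begin{equation}\label{walk}
G_k(x,x')=\frac1{2s}\sum_\gamma A_k(\gamma)e^{-s|\gamma|},\quad \sigma\ge\sigma_0.
\end{equation}
Here $\gamma$ runs over the walks from $x'$ to $x$ that may turn back only at vertices, and $|\gamma|$ is the length. The weight $A_k(\gamma)$ is a product over the vertices met by $\gamma.$ An internal vertex $v$ contributes $2/\deg v$ for a passage and $2/\deg v-1$ for a reflection. A Dirichlet vertex contributes $-1,$ and a Neumann vertex contributes $1.$

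Let $l_0$ be the least edge length. There are at most $2(\max\deg v)^n$ walks meeting vertices $n$ times, and each has length at least $(n-1)l_0.$ So $\sum_\gamma e^{-\sigma_0|\gamma|}$ is bounded uniformly in $x,x'$ if $\sigma_0$ is large, and
\begin{equation}\label{G}
|G_k(x,x')|\le C|s|^{-1}e^{-\sigma\dist(x,x')},\quad\sigma\ge\sigma_0.
\end{equation}

\medskip
{\bf Lemma 1. }{\it Put, with $x_{n+1}=x_1,$
$$
T_{n,k}(s)=\int_{{\cal T}^n}\prod_{i=1}^nq(x_i)G_k(x_i-a,x_{i+1})\,dx_1\ldots dx_n.
$$
For $\sigma$ sufficiently large, uniformly over bounded sets of potentials, we have}
\begin{equation}\label{log}
\log D_k(s)=\sum_{n=1}^\infty\frac{(-1)^{n-1}}nT_{n,k}(s),\qquad |T_{n,k}(s)|\le\Big(\frac{C\|q\|e^{-a\sigma}}{|s|}\Big)^n.
\end{equation}

{\it Proof.} The estimate follows from (\ref{G}), because
$$
\sum_i\dist(x_i-a,x_{i+1})\ge\sum_i(|x_{i+1}|-|x_i|+a)=na.
$$
Next we identify $D_k$ with a Fredholm determinant, following the idea of Jost and Pais \cite{JP}; see \cite{Simon} for the determinant rules. For $s>0,$ the operator $R_k^{1/2}$ is Hilbert--Schmidt and maps $L_2$ boundedly into $C({\cal T}),$ so $QR_k^{1/2}$ is Hilbert--Schmidt too. Thus, $QR_k$ is of trace class, and the resolvent identity extends this to $\sigma>0.$ Moreover, ${\rm tr}\,(QR_k)^n=T_{n,k};$ for $n=1,$ one uses the uniformly convergent eigenfunction expansion of $G_k.$

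We have $R_k=V-Y^0(UY^0)^{-1}UV.$ Hence, $QV$ is a nilpotent trace class operator, and $\det(I+QV)=1.$ Since $(I+QV)^{-1}QY^0=QY$ and $VQY=Y^0-Y,$ we get
$$
\det(I+QR_k)=\det\big(I-(UY^0)^{-1}UVQY\big)=\det\big((UY^0)^{-1}UY\big)=D_k.
$$
Finally, $\det(I+\theta QR_k)=\exp\sum_n(-1)^{n-1}\theta^nT_{n,k}/n$ for small $\theta.$ By the estimate, this identity continues analytically to $\theta=1.$ $\hfill\Box$

\medskip
We will repeatedly use the following form of the Paley--Wiener theorem:

\smallskip
(PW) {\it If the absolutely convergent Laplace transform of a measure on $[0,\infty)$ is $O(e^{-\tau\sigma})$ in a right half-plane, then the measure vanishes on $[0,\tau).$}

\smallskip
Together with (\ref{log}), it shows that the nonlinear terms are invisible at times $t<2a.$ The next lemma inverts the linear term by proceeding from the leaves, in the spirit of \cite{Yur,AK}.

\medskip
{\bf Lemma 2. }{\it For $k=\overline{1,d},$ we have $s(T_{1,k}-T_{1,0})=\int_0^\infty e^{-st}\,d\mu_k(t),$ where $\mu_k$ depends linearly on $q$ and is the sum of a discrete measure and $w_k(t)\,dt$ with $w_k\in L_{2,loc}.$ For $\xi\in[a,l),$}
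\begin{equation}\label{lin}
\|q\|_{L_2(\{|x|>\xi\})}\le C\sum_{k=1}^d\|w_k\|_{L_2(0,a+2\kappa_\xi)},\qquad \kappa_\xi:=\sup_{|x|>\xi}\kappa(x).
\end{equation}

{\it Proof.} By (\ref{walk}),
$$
s(T_{1,k}-T_{1,0})=\int_{\cal T}q(x')\sum_\gamma A_k(\gamma)e^{-s|\gamma|}\,dx',
$$
where $\gamma$ runs from $x'$ to $x'-a$ and visits $v_k$ an odd number of times. Cut the set $\{|x|>a\}$ into finitely many open intervals, called {\it cells}, of length less than $l_0,$ on which neither $x$ nor $x-a$ is a vertex and $|x|\ne\xi.$ When $x'$ moves in a cell, the walks form families with constant weights and with lengths affine in $|x'|$ of slope $0$ or $\pm2.$ The families of slope $0$ give the discrete measure. The others give
$$
w_k(t)=\frac12\sum_{(x',\gamma):\,|\gamma|=t}A_k(\gamma)q(x'),
$$
and only finitely many families contribute for bounded $t.$

Fix a cell $J$ in $\{|x|>\xi\}.$ Let $x_J$ be its end closest to the root and $v_k$ a nearest leaf beyond $J.$ Take $x\in J,$ $t=a+2\dist(x,v_k),$ and a pair $(x',\gamma)$ in the last sum. Since $\gamma$ visits $v_k,$
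$$
t\ge\dist(x',v_k)+\dist(v_k,x'-a)=a+2\dist([x'-a,x'],v_k).
$$
All points within the distance $\dist(x,v_k)$ of $v_k$ lie beyond $x.$ Hence, $x'\ge x.$

Suppose that $x'\in J.$ The shortest walk through $v_k$ has a positive weight and the length $a+2\dist(x',v_k),$ which equals $t$ only for $x'=x.$ Any other walk additionally covers, back and forth, either a whole edge or the segment joining $x'$ or $x'-a$ to the preceding vertex. Each of these has length at least $\dist(x_J,x').$ So the length of such a walk is at least $a+2\dist(x_J,v_k)>t.$ Therefore,
\begin{equation}\label{tri}
w_k(a+2\kappa(x))=c_Jq(x)+\sum_ic_i{\bf 1}_{J_i}(x)q(\phi_i(x))\quad\mbox{a.e. on }J,\qquad c_J>0,
\end{equation}
where the sum is finite and $\phi_i$ are isometries of subintervals $J_i\subset J$ into other cells beyond $J.$ Induction over the cells, starting from the leaves, gives (\ref{lin}). $\hfill\Box$

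\bigskip
{\large\bf 4. Characteristic functions on a star graph}
\bigskip

Let ${\cal T}=\Gamma_d(c,b),$ so that $l=c+b.$ Identify the path from $v_0$ to $v_j$ with $[0,l]$ and denote the potential on it by $p_j.$ All $p_j$ coincide on $(0,c);$ put $p_0=p_1{\bf 1}_{(0,c)}.$ These functions are extended by zero to the whole line.

Let $\Phi_j$ solve $-y''(x)+p_j(x)y(x-a)=\lambda y(x)$ on $(0,l)$ with $\Phi_j(0)=0,$ $\Phi_j'(0)=1.$ The number $\varphi:=\Phi_j'(c)$ does not depend on $j.$ Let $S_j$ vanish on $[0,c]$ and solve the same equation on $(c,l)$ with $S_j(c)=0,$ $S_j'(c+0)=1.$ Note that $S_j$ depends only on $p_j$ on $(c+a,l).$

A solution on the star vanishing at $v_0$ equals $C\Phi_j+C_jS_j$ on the $j$-th path, where the matching condition reads $(d-1)C\varphi+\sum C_j=0.$ So, up to a nonzero numerical factor,
\begin{equation}\label{star}
\Delta=\sum_{j=1}^dU_j(\Phi_j)\prod_{i\ne j}U_i(S_i)-(d-1)\varphi\prod_{i=1}^dU_i(S_i).
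\end{equation}

For a function $y(x,\lambda),$ put $[y](s)=e^{-sb}(y'(l)+sy(l)).$ The values $[y](\pm s)$ determine $y(l)$ and $y'(l).$ For a function $p,$ put $P(x)=\int_x^\infty p(t)\,dt$ and
$$
F[p](x)={\bf 1}_{x>3a/2}\Big(\int_a^\infty p(t)P\Big(t+x-\frac a2\Big)dt-P\Big(x+\frac a2\Big)\int_a^{x-a/2}p(t)\,dt\Big),
$$
$$
W[p]=p-F[p],\qquad {\cal B}p(s)=\int_a^\infty p(x)\big(e^{-sa}-e^{-s(2x-a)}\big)dx.
$$
The next lemma restates a known representation for an interval (see \cite{DB21}).

\medskip
{\bf Lemma 3. }{\it Let $p_j$ vanish outside $(a,X),$ where $X\le\min\{l,3a\}.$ Then
\begin{equation}\label{Phi}
2se^{-sc}[\Phi_j]=2s+{\cal B}W_j,\qquad W_j:=W[p_j].
\end{equation}
The function $F_j:=F[p_j]$ has zero integral, vanishes outside $(3a/2,X-a/2),$ and is bilinear in the restrictions of $p_j$ to $(a,X-a)$ and to $(2a,X).$}

\medskip
{\it Proof.} We have $e^{-sc}[\Phi_j]=1+\int p_j(x)e^{-sx}\Phi_j(x-a)\,dx.$ Since $X\le3a,$ the successive approximations stop at the second order. The first order term is ${\cal B}p_j/(2s).$ The second one is the integral over $x'>x+a$ of $p_j(x)p_j(x')$ multiplied by
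$$
e^{-sx'}\frac{\sinh s(x'-a-x)\,\sinh s(x-a)}{s^2}=\frac1{2s}\Big(\int_a^{x'-x}-\int_x^{x'-a}\Big)e^{-2st}\,dt.
$$
By Fubini's theorem, it equals $(2s)^{-1}\int F_j(t+a/2)e^{-2st}\,dt.$ The two intervals of integration have equal lengths and lie in $(a,X-a),$ while $x<X-a$ and $x'>2a.$ All the claims follow. $\hfill\Box$

\medskip
For $a\le c\le3a,$ apply the lemma on $(0,c)$ at $s$ and at $-s.$ With $x^\dagger:=c+a-x,$ this gives
\begin{equation}\label{phi}
4se^{-sc}(\varphi-\cosh sc)=\big(e^{-sa}-e^{-s(2c-a)}\big)\int_a^cW_0\,dx-\int_a^c\big(W_0(x)-W_0(x^\dagger)\big)e^{-s(2x-a)}dx.
\end{equation}
Similarly, if $p_j(x)=0$ for $x>c+2a,$ then
\begin{equation}\label{S}
[S_j]=1+\frac1{2s}{\cal B}\big(p_j(\cdot+c)\big)=1+O\big(e^{-a\sigma}/s\big),\quad\sigma\ge0.
\end{equation}
In particular, $[S_j]=1$ if $b\le a.$

\bigskip
{\large\bf 5. Solution of the inverse problems}
\bigskip

{\bf Proof of Theorem 2(i).} Let $\Lambda_k=\tilde\Lambda_k$ for all $k.$ By Hadamard's theorem, $D_k/\tilde D_k$ is constant. Both functions tend to $1$ as $s\to+\infty,$ so $D_k=\tilde D_k.$ Lemma~1 gives $s\hat T_{1,k}=O(e^{-2a\sigma}),$ and (PW) gives $\hat w_k=0$ on $(0,2a).$ If $\kappa_a\le a/2,$ then $\hat q=0$ by Lemma~2. It remains to note that $\kappa_a\le l-a\le a/2$ for $a\ge2l/3.$ $\hfill\Box$

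\medskip
The same argument shows that, for any tree and any delay, coincidence of the spectra implies
\begin{equation}\label{near}
\hat q(x)=0\quad\mbox{for}\quad|x|>l-a/2.
\end{equation}
Under the assumptions of Theorem~2(i), it also yields a reconstruction procedure.

\medskip
{\bf Algorithm 1.} (i) Construct $D_k$ from $\Lambda_k$ and the condition $D_k(+\infty)=1.$

(ii) Find $w_k$ on $(0,2a)$ as the density of the absolutely continuous part of the inverse Laplace transform of $s\log(D_k/D_0).$

(iii) Find $q$ from (\ref{tri}) cell by cell, moving from the leaves to the root.

\medskip
{\bf Proof of the uniqueness in Theorem 3.} The inequalities $a\ge a^*$ and $c\ge2b/3$ imply
\begin{equation}\label{geo}
l\le\frac{5a}2,\qquad b\le\frac{3a}2,\qquad\mbox{and either}\quad c\le\frac{3a}2\quad\mbox{or}\quad c+2b\le\frac{5a}2.
\end{equation}
Let the spectra coincide, so that $\Delta_k=\tilde\Delta_k.$ Since $l-a/2\le\min\{2a,c+a\},$ relation (\ref{near}) shows that $S_j=\tilde S_j$ and that $\hat p_j(x)=0$ for $x>2a.$ Dividing (\ref{star}) by $\prod U_i(S_i)$ and comparing the resulting relations for $\Delta_0$ and $\Delta_j,$ we obtain
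$$
\frac{\hat\Phi_j(l)}{S_j(l)}=\frac{\hat\Phi_j'(l)}{S_j'(l)}=:g_j(\lambda),\qquad\sum_{j=1}^dg_j=(d-1)\hat\varphi.
$$
By (\ref{Phi}), the odd meromorphic functions $f_j(s):=2sg_j(-s^2)$ satisfy
\begin{equation}\label{f}
f_j=\frac{e^{sc}{\cal B}\hat W_j}{[S_j]},\qquad\sum_{j=1}^d\frac{{\cal B}\hat W_j}{[S_j]}=2(d-1)se^{-sc}\hat\varphi.
\end{equation}
It suffices to prove that all $f_j$ vanish. Indeed, then $\hat W_j=0,$ so $\hat p_j=0$ on $(a,3a/2)\supset(a,l-a).$ Lemma~3 then gives $\hat F_j=0,$ and hence $\hat p_j=0.$

We use the following consequence of Liouville's theorem. An odd meromorphic function that is bounded for large $|s|$ in the half-plane $\sigma\ge0$ is rational. It is therefore zero if it is entire or decays exponentially as $s\to+\infty.$

If $c<a,$ then $f_j=O(e^{(c-a)\sigma})$ by (\ref{S}) and (\ref{f}), so $f_j=0.$ Now let $c\ge a.$

{\it Step 1: $\hat W_j=0$ on $(a,c).$} If $b\le a,$ the denominators in (\ref{f}) equal $1.$ If $b>a,$ then omitting them changes the sum in (\ref{f}) by $O(e^{-2a\sigma}).$ In that case $c<3a/2,$ so $2x-a<2a$ on $(a,c).$ In both cases, (\ref{phi}) and (PW) allow us to compare the densities:
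$$
2\sum_{j=1}^d\hat W_j(x)=(d-1)\big(\hat W_0(x)-\hat W_0(x^\dagger)\big)\quad\mbox{a.e. on }(a,c).
$$
If $\hat F_0,\ldots,\hat F_d$ vanish at both $x$ and $x^\dagger,$ this reads $(d+1)\hat p_0(x)+(d-1)\hat p_0(x^\dagger)=0.$ The same holds with $x$ and $x^\dagger$ interchanged, so $\hat p_0(x)=0.$

For $c\le3a/2,$ this applies on all of $(a,c).$ For $c>3a/2,$ we have $c+2b\le5a/2$ and $l-a<c.$ The argument then applies for $x\in(a,l-a),$ because $x<3a/2$ and $x^\dagger>2a-b\ge l-a/2.$ Hence, all $\hat F_j$ vanish identically by Lemma~3, and the argument applies on all of $(a,c)$ again.

{\it Step 2: $f_j=0.$} Put $\delta=c-a$ and $\omega_j=\int\hat W_j\,dx.$ By Step~1,
\begin{equation}\label{f2}
f_j[S_j]=\omega_je^{s\delta}-e^{-s\delta}\int_c^l\hat W_j(x)e^{-2s(x-c)}\,dx.
\end{equation}
If $\delta=0,$ then $b\le a,$ since the case $a=c<b$ is excluded. So $[S_j]=1,$ the function $f_j$ is entire and bounded, and $f_j=0.$

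Let $\delta>0.$ Either $[S_j]=1$ or $\delta<a/2.$ Hence, (\ref{S}) and (\ref{f2}) give $f_j-2\omega_j\sinh s\delta=O(e^{-\delta\sigma})$ for large $|s|,$ $\sigma\ge0.$ Therefore, $f_j=2\omega_j\sinh s\delta.$ Substitute this into (\ref{f2}) and let $s\to i\infty.$ The Riemann--Lebesgue lemma yields $\omega_j=0,$ and so $f_j=0.$ $\hfill\Box$

\medskip
{\bf Proof of Theorem 4.} We may assume that $\Omega<\infty.$ If $|\zeta_n-\pi n/L|\le r,$ then expanding $e^{\pm i(\zeta_n-\pi n/L)t}$ in a power series and using Parseval's identity gives
$$
\Big\|\sum_{n\ge1}c_n\cos\zeta_nt\Big\|_{L_2(0,\tau)}\le\sqrt{\tau+2L}\,e^{r\tau}\|\{c_n\}\|_{l_2}.
$$
Apply this to $\zeta_n=\tilde z_{n,k}+\theta\hat z_{n,k}$ and integrate over $\theta\in(0,1).$ We get
$$
\|\psi_k\|_{L_2(0,\tau)}\le C_r\sqrt{\tau+1}\,e^{r\tau}\Omega,\qquad\psi_k(t):=\sum_{n\ge1}\int_{\tilde z_{n,k}}^{z_{n,k}}2\zeta\cos\zeta t\,d\zeta.
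$$
By Hadamard's theorem and the normalization at $s=+\infty,$ for large $\sigma$ we have
\begin{equation}\label{psi}
s\log\frac{D_k}{\tilde D_k}=s\sum_{n\ge1}\log\frac{z_{n,k}^2+s^2}{\tilde z_{n,k}^2+s^2}=\int_0^\infty e^{-st}\psi_k(t)\,dt.
\end{equation}
Lemma~1 and (PW) imply that $\hat w_k=\psi_k-\psi_0$ on $(0,2a).$ So Lemma~2 proves the first assertion.

For the second one, write $q=h+u,$ where $h=q{\bf 1}_{|x|>l-a/2}.$ The above argument gives $\|\hat h\|\le C_r\Omega.$ By (\ref{geo}), (\ref{star}) and Lemma~3, the function $D_k=D_k(h+u)$ is affine in $u$ for fixed $h$ and $s.$

Fix a line $\sigma=\sigma_1\ge r+1$ on which (\ref{log}) holds with $C\|q\|e^{-a\sigma}/|s|\le1/2$ for all $\|q\|\le r+1.$ Put $E_k=D_k-1-T_{1,k}.$ Then $|E_k|\le C_r|s|^{-2}$ on this ball, and Cauchy's inequality gives
\begin{equation}\label{E}
|\hat E_k|\le C_r\|\hat q\|\,|s|^{-2}\quad\mbox{for}\quad\|q\|,\|\tilde q\|\le r.
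\end{equation}
By (\ref{psi}), both the $L_2$-norm and the supremum of $s\hat D_k$ on the line are at most $C_r\Omega.$ Since $\hat T_{1,k}=\hat D_k-\hat E_k,$ Plancherel's theorem and Lemma~2 with $\xi=a$ yield
\begin{equation}\label{fred}
\|\hat q\|\le C_r\Omega+C_r\sum_{k=0}^d\|s\hat E_k\|_{L_2(\sigma_1+i{\mathbb R})}.
\end{equation}

Suppose that there is a sequence of admissible pairs with $\varepsilon:=\|\hat q\|>0$ and $\Omega/\varepsilon\to0.$ Passing to a subsequence, we have weak limits $h\rightharpoonup h_*$ and $\hat u/\varepsilon\rightharpoonup u_*.$ For each $s$ on the line, affinity gives
$$
D_k(h+\hat u/\varepsilon)-D_k(h)=\varepsilon^{-1}\big(\hat D_k+O(\|\hat h\|)\big)\to0.
$$
Each $T_{n,k}$ is the integral of $q^{\otimes n}$ against a bounded kernel. So, by (\ref{log}), $D_k$ is weakly sequentially continuous on the ball, and $D_k(h_*+u_*)=D_k(h_*)$ for all $k.$ The uniqueness in Theorem~3 gives $u_*=0.$ Hence, $\hat T_{1,k}/\varepsilon\to0$ and $\hat E_k/\varepsilon\to0$ pointwise. By (\ref{E}) and dominated convergence, the right-hand side of (\ref{fred}) is $o(\varepsilon),$ which is a contradiction. $\hfill\Box$

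\medskip
{\bf Remark 1.} A numbering with property (\ref{loc}) exists for every potential and some $r.$ For $q=0,$ this follows by comparison with the Dirichlet problems on the edges. For $\lambda=\rho^2,$ we have $\|QR_k\|=O(|\rho|^{-1/2})$ outside small discs of a fixed radius around the square roots of the unperturbed eigenvalues. So it remains to apply the argument principle to the potentials $\theta q,$ $0\le\theta\le1.$

\bigskip
{\large\bf 6. Isospectral potentials}
\bigskip

We begin with a construction that extends the one of Djuri\'c and Buterin \cite{DB21}. Let $a<x_0\le3a/2$ and $0<3\varepsilon<x_0-a.$ Put
$$
J=(x_0-\varepsilon,x_0+\varepsilon),\qquad I=(x_0-\varepsilon,x_0+a/2+\varepsilon),
$$
$$
h={\bf 1}_{(x_0+a,x_0+a+\varepsilon)},\qquad H(x)=\int_x^\infty h(t)\,dt.
$$
For $u\in L_2(I),$ let $u^\dagger(x)=u(2x_0+a/2-x)$ be its reflection in the midpoint of $I.$ Since the length of $I$ is less than $a,$ we have $F[\gamma h+u]=\gamma{\cal F}u$ for $\gamma\in{\mathbb R},$ where
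\begin{equation}\label{cF}
{\cal F}u(x)={\bf 1}_{x>3a/2}\int_Ju(t)H\Big(t+x-\frac a2\Big)dt-H\Big(x+\frac a2\Big)\int_{-\infty}^{x-a/2}u(t)\,dt.
\end{equation}
This function depends only on $u|_J$ and has zero integral. Its two terms vanish outside the disjoint subintervals $(3a/2,3a/2+2\varepsilon)$ and $J+a/2$ of $I,$ respectively.

\medskip
{\bf Lemma 4. }{\it Let $n>1,$ or let $n=1$ and $x_0=3a/2.$ Then there exist $\gamma>0$ and a real nonzero $u\in L_2(I)$ with zero integral such that}
\begin{equation}\label{eig}
(n+1)u+(n-1)u^\dagger=2n\gamma{\cal F}u.
\end{equation}

{\it Proof.} Equation (\ref{eig}) is equivalent to $u=\gamma Ku,$ where $2Ku=(n+1){\cal F}u-(n-1)({\cal F}u)^\dagger.$ On $J,$ only the first term of (\ref{cF}) contributes to ${\cal F}u,$ while
$$
-({\cal F}u)^\dagger(x)=H(2x_0+a-x)\int_{x_0-\varepsilon}^{2x_0-x}u(t)\,dt.
$$
So $e\mapsto(Ke)|_J$ is an integral operator in $L_2(J)$ with a bounded nonnegative kernel. The kernel has a positive lower bound on $(x_0-\varepsilon/2,x_0)^2$ if $n>1,$ and on $(x_0,x_0+\varepsilon/4)^2$ if $x_0=3a/2.$ Hence, the spectral radius is positive; denote it by $1/\gamma.$ By the Krein--Rutman theorem, it is an eigenvalue with a real eigenfunction $e.$ Then $u=\gamma Ke$ coincides with $e$ on $J$ and has the required properties. $\hfill\Box$

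\medskip
{\bf Proof of the non-uniqueness in Theorem 3.} In each case below, we construct potentials depending on $\theta\in{\mathbb R}$ for which (\ref{star}) is independent of $\theta$ for all $U_1,\ldots,U_d.$ Since $a^*\le c,$ the inequality $a<a^*$ leads to one of the first three cases. Cases~1 and~2 transfer the example of \cite{DB21} to the star, while Cases~3 and~4 rely on the branching.

\smallskip
{\it Case 1: $a<c\le3a/2$ and $l>5a/2.$} Use Lemma~4 with $n=1$ and $\varepsilon<\min\{c-a,l-5a/2\}.$ Then $u=\gamma{\cal F}u$ vanishes outside $(3a/2,2a+\varepsilon)\subset(c,c+a),$ and $W[\gamma h+\theta u]=\gamma h.$ Take $p_1=\gamma h+\theta u$ and $p_2=\ldots=p_d=0.$ Then $\varphi,$ $S_j$ and $[\Phi_j]$ do not depend on $\theta.$

\smallskip
{\it Case 2: $c>5a/2.$} Take the same function with $\varepsilon<c-5a/2,$ and put $p_j=\gamma h+\theta u$ for all $j.$ It is supported on the root edge, and again $\varphi,$ $S_j$ and $[\Phi_j]$ do not depend on $\theta.$

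\smallskip
{\it Case 3: $3a/2<c\le5a/2<c+2b.$} Use Lemma~4 with $n=d$ and $x_0=c/2+a/4.$ Then $I\subset(a,c)$ and $u^\dagger(x)=u(x^\dagger).$ For small $\varepsilon,$ the function $h$ vanishes outside $(c,\min\{l,c+a\}).$ Put $p_j=\gamma h+\theta u$ for $j=\overline{1,d}.$ Then $\Phi_j=\Phi$ and $S_j=S$ do not depend on $j,$ and
$$
[S]=1,\qquad W_0=\theta u,\qquad W_j=\gamma h+\theta(u-\gamma{\cal F}u).
$$
Formula (\ref{star}) becomes $\Delta=d^{-1}\sum_jU_j(\Psi)\prod_{i\ne j}U_i(S)$ with $\Psi=d\Phi-(d-1)\varphi S.$ By (\ref{Phi}) and (\ref{phi}), the function $2se^{-sc}[\Psi]$ is affine in $\theta,$ with the coefficient
$$
{\cal B}\Big(d(u-\gamma{\cal F}u)-\frac{d-1}2(u-u^\dagger)\Big).
$$
This coefficient vanishes by (\ref{eig}).

\smallskip
{\it Case 4: $a=c<b.$} Put $X=\min\{l,5a/2\}>2a.$ Now let $h$ be a real function vanishing outside $(2a,X).$ For $p_j=h,$ formula (\ref{S}) gives
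$$
[S_j]=A(s):=1+\int_{2a}^Xh(x)e^{-s(x-a)}\frac{\sinh s(x-2a)}s\,dx.
$$
The weights under the integral for $s=1$ and $s=-1$ are linearly independent, so we can choose $h$ with $A(\pm1)=0.$ Then $2se^{-sa}A(s)/(s^2-1)$ is entire, vanishes at $0,$ and belongs to $L_2(i{\mathbb R}).$ It is $O(e^{-a\sigma})$ for $\sigma\ge0$ and $O(e^{-(2X-2a)\sigma})$ for $\sigma\le0.$ By the Paley--Wiener theorem, it equals ${\cal B}\psi$ for a real $\psi\ne0$ vanishing outside $(a,X-a/2)\subset(a,2a).$

Put $u=\psi+F[h+\psi].$ This function vanishes outside $(a,2a)$ and coincides with $\psi$ on $(a,X-a).$ By Lemma~3, $W[h+\theta u]=h+\theta\psi;$ in particular, $u\ne0.$ Take $p_1=h+\theta u,$ $p_2=h-\theta u$ and $p_j=0$ for $j>2.$ Then $\varphi$ and $S_j$ do not depend on $\theta.$ By (\ref{Phi}), the values $U_1(\Phi_1)$ and $U_2(\Phi_2)$ receive the increments $\theta U_1(S_1)/(s^2-1)$ and $-\theta U_2(S_2)/(s^2-1),$ which cancel in (\ref{star}). $\hfill\Box$

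\medskip
This completes the proofs of Theorems~3 and~1(ii). In the next construction, the solutions along each path are affine in the potential. The non-uniqueness comes from the products in (\ref{star}).

\medskip
{\bf Proof of Theorem 2(ii).} If $a<2l/3,$ then $2c<a<2(l-c)/3$ for small $c>0.$ So consider $\Gamma_2(c,b)$ with $2c<a<2b/3.$ We will find real $p_1\ne p_2$ such that the potentials $(p_1,p_2)$ and $(p_2,p_1)$ are indistinguishable. Here $\varphi=\cosh sc.$

{\it Step 1: reduction.} Fix $\delta\in(0,2c)$ with $X:=c+3a/2+\delta/2<\min\{l,2a\}.$ A Lipschitz function $\Pi$ on $[-2c,\infty)$ that vanishes for $t\ge a+\delta$ defines the potential $p(x)=-4\Pi'(2(x-c-a)),$ $x>a,$ which vanishes for $x>X.$ Then $F[p]=0,$ and integration by parts in (\ref{Phi}) and (\ref{S}) gives
\begin{equation}\label{Pi}
[\Phi]=e^{sc}+e^{-s(a+c)}\int_{-2c}^\infty\Pi(t)e^{-st}dt,\qquad[S]=1+e^{-sa}\int_0^\infty\Pi(t)e^{-st}dt.
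\end{equation}
Let $p_{1,2}$ correspond to $\Pi=H\pm Z,$ with $H$ and $Z$ to be chosen. Then $\Phi_{1,2}=\Phi\pm\dot\Phi$ and $S_{1,2}=S\pm\dot S,$ where $\Phi,S$ correspond to $H,$ and $\dot\Phi,\dot S$ are linear in $Z.$ Put $\Xi=\Phi-\varphi S$ and $\langle y,z\rangle=(yz'-y'z)(l).$ By (\ref{star}), the characteristic functions of $(p_1,p_2)$ and $(p_2,p_1)$ differ by $\alpha_1\beta_2-\alpha_2\beta_1$ times
$$
\langle\Phi_1,S_2\rangle+\langle S_1,\Phi_2\rangle-\varphi\langle S_1,S_2\rangle=2\langle\dot\Phi,S\rangle+2\langle\dot S,\Xi\rangle.
$$
Since $2s\langle y,z\rangle=[y](s)[z](-s)-[y](-s)[z](s),$ it suffices to make the function
$$
\Theta(s):=[\dot\Phi](s)[S](-s)+[\dot S](s)[\Xi](-s)
$$
even, with $Z\ne0.$

{\it Step 2: the choice of $Z.$} Take $\omega\in(\pi/c){\mathbb N}$ with $2\pi/\omega<\delta.$ Let $\chi\in C_0^\infty(0,\delta)$ be nonpositive, symmetric about $2\pi/\omega$ and supported near this point. Put $\nu(s)=\int\chi(t)e^{-st}dt$ and normalize $\chi$ by $\nu(\pm i\omega)=-1.$ If the support is small enough, then $k:=\|\chi\|_{L_1}\in[1,11/10].$ The function
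$$
z(t)=\frac1\omega\Big(\sin\omega t+\int_0^t\chi(\tau)\sin\omega(t-\tau)\,d\tau\Big),\quad t\ge0,
$$
vanishes for $t\ge\delta$ and has the Laplace transform $(1+\nu)/(s^2+\omega^2).$ Put
$$
Z(t)=\frac{3\sin\omega t}{2\omega}-z(t+2c)\quad\mbox{for }-2c\le t<0,\qquad Z(t)=z(t)\quad\mbox{for }t\ge0.
$$
This is a nonzero Lipschitz function. Since $2c$ is a period of $\sin\omega t,$ formulae (\ref{Pi}) give
\begin{equation}\label{dots}
[\dot S]=e^{-sa}\frac{1+\nu(s)}{s^2+\omega^2},\qquad[\dot\Phi]=e^{-sa}\sinh sc\,\frac{1-2\nu(s)}{s^2+\omega^2}.
\end{equation}

{\it Step 3: the choice of $H.$} We seek $H(t)=-\int_t^\infty h(\tau)\,d\tau$ with a bounded real $h$ vanishing outside $(0,a+\delta).$ For $\eta(s)=\int h(t)e^{-st}dt,$ formulae (\ref{Pi}) give
$$
[S]=1+e^{-sa}\frac{\eta(s)-\eta(0)}s,\qquad[\Xi]=\sinh sc\,\Big(1-e^{-sa}\frac{\eta(s)+\eta(0)}s\Big).
$$
Combining this with (\ref{dots}), we obtain
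$$
\Theta(s)=-\frac{\sinh sc}{s(s^2+\omega^2)}\Big((2-\nu(s))\eta(-s)+3\eta(0)\nu(s)+3s\nu(s)e^{-sa}\Big).
$$
The first factor is even. The second one is the two-sided Laplace transform of
$$
2h(-t)-\int\chi(\tau)h(\tau-t)\,d\tau+3\eta(0)\chi(t)+3\chi'(t-a).
$$
This function vanishes for $|t|>a+\delta.$ It is even precisely when
\begin{equation}\label{main}
h(t)-Mh(t)-\frac32\chi(t)\int h(\tau)\,d\tau=\frac32\chi'(t-a),\quad0<t<a+\delta,
\end{equation}
where $Mh(t)=\frac12\int\chi(\tau)\big(h(\tau+t)-h(\tau-t)\big)d\tau.$ In the real space $L_1(0,a+\delta),$ we have $\|M\|\le k/2<1.$ So the operator in (\ref{main}) is a rank-one perturbation of an invertible one, and it is invertible unless $\int(I-M)^{-1}\chi\,dt=2/3.$ As $\int\chi\,dt=-k,$ the Neumann series gives
$$
\int(I-M)^{-1}\chi\,dt\le-k+\frac{k^2}{2-k}=\frac{2k(k-1)}{2-k}<\frac23.
$$
Hence, (\ref{main}) has a real solution. It is bounded because $\chi$ and $\chi'$ are bounded. $\hfill\Box$

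\medskip
{\bf Proof of Theorem 1(i).} Put $\lambda=\rho^2.$ First let $a\ge1,$ so that $\varphi$ and $S_j$ do not depend on $q.$ If $\Lambda_k=\tilde\Lambda_k$ for $k=1,2,$ then $\hat\Delta_1=\hat\Delta_2=0$ as before. By (\ref{star}), the sum and the difference of these relations are
$$
\int_a^2(\hat p_1+\hat p_2)\sin\rho(x-a)\sin\rho(3-x)\,dx=0,\quad\int_a^2(\hat p_1-\hat p_2)\sin\rho(x-a)\sin\rho(x-1)\,dx=0.
$$
Each product of sines is a combination of a cosine independent of $x$ and of $\cos\rho(3+a-2x)$ or $\cos\rho(2x-a-1),$ respectively. Both $3+a-2x$ and $2x-a-1$ are positive on $(a,2).$ So the uniqueness of the cosine transform of a measure gives $\hat p_1=\hat p_2=0.$

Now let $a<1.$ Let ${\cal H}$ be the space of real $p\in L_2(a,2)$ with zero integrals over $(a,1),$ $(1,1+a)$ and $(1+a,2).$ For $p_1=p_2=p\in{\cal H},$ formula (\ref{star}) gives
$$
\Delta_1=\Delta_2=\Phi'(2)S(2)+\Phi(2)S'(2)-\varphi S(2)S'(2).
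$$
This is a polynomial in $p.$ The linear part of $\rho^2\Delta_1$ is
\begin{multline*}
\int_a^2p(x)\sin\rho(x-a)\sin\rho(3-x)\,dx-\sin\rho\cos\rho\int_a^1p(x)\sin\rho(x-a)\cos\rho(1-x)\,dx\\
+\sin\rho\int_{1+a}^2p(x)\sin\rho(x-1-a)\cos\rho(3-x)\,dx.
\end{multline*}
For $p\in{\cal H},$ it equals
\begin{multline*}
\frac18\int_a^1p(x)\big(3\cos\rho(3+a-2x)+\cos\rho(2x+1-a)\big)dx+\frac12\int_1^{1+a}p(x)\cos\rho(3+a-2x)\,dx\\
+\frac14\int_{1+a}^2p(x)\big(\cos\rho(3+a-2x)+\cos\rho(5+a-2x)\big)dx=:\int_0^{3-a}{\cal A}p(t)\cos\rho t\,dt.
\end{multline*}
Up to constant factors and affine changes of the variable, ${\cal A}p$ has the following structure.
\begin{itemize}
\item On $(0,1-a),$ it is the even part of $p|_{(1+a,2)}$ with respect to the midpoint.
\item On $(1-a,1+a),$ it is $p|_{(1,1+a)}.$
\item On $(1+a,3-a),$ it is $3p(x)+p(1+a-x),$ $a<x<1,$ plus a copy of $p|_{(1+a,2)}.$
\end{itemize}
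Hence, the range of ${\cal A}$ consists of all real $L_2$-functions with zero integrals over these three intervals, and has codimension $3.$ The kernel is infinite-dimensional, because the odd part of $p|_{(1+a,2)}$ can be chosen freely.

By successive approximations, the part of $\rho^2\Delta_1$ of degree $n\ge2$ in $p$ is an even entire function of $\rho$ bounded by $C\|p\|^ne^{(3-a)|{\rm Im}\,\rho|}/(1+|\rho|).$ The Paley--Wiener theorem gives
$$
\rho^2(\Delta_1-\Delta_1^0)=\int_0^{3-a}{\cal N}(p)(t)\cos\rho t\,dt,
$$
where ${\cal N}$ is a continuous polynomial map from ${\cal H}$ into the real space $L_2(0,3-a),$ with ${\cal N}(0)=0$ and ${\cal N}'(0)={\cal A}.$ By the implicit function theorem, the set where the orthogonal projection of ${\cal N}(p)$ onto the range of ${\cal A}$ vanishes is an infinite-dimensional manifold near $0.$ The map ${\cal N}$ sends it continuously into a three-dimensional space. By the invariance of domain, ${\cal N}$ is not injective in any neighborhood of $0.$ $\hfill\Box$

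\begin{thebibliography}{99}

\bibitem{But23} Buterin S., {\it Functional-differential operators on geometrical graphs with global delay and inverse spectral problems}, Results Math. 78 (2023); arXiv:2210.17266.

\bibitem{But23b} Buterin S., {\it On recovering Sturm--Liouville-type operators with global delay on graphs from two spectra}, Mathematics 11 (2023); arXiv:2304.14266.

\bibitem{WYBD} Wang F., Yang C.-F., Buterin S., Djuri\'c N., {\it Inverse spectral problems for Dirac-type operators with global delay on a star graph}, Anal. Math. Phys. 14 (2024), no.~2.

\bibitem{Yur} Yurko V., {\it Inverse spectral problems for Sturm--Liouville operators on graphs}, Inverse Problems 21 (2005), 1075--1086.

\bibitem{BY} Bondarenko N., Yurko V., {\it An inverse problem for Sturm--Liouville differential operators with deviating argument}, Appl. Math. Lett. 83 (2018), 140--144.

\bibitem{PVV} Pikula M., Vladi\v{c}i\'c V., Vojvodi\'c B., {\it Inverse spectral problems for Sturm--Liouville operators with a constant delay less than half the length of the interval and Robin boundary conditions}, Results Math. 74 (2019), 45.

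\bibitem{DB21} Djuri\'c N., Buterin S., {\it On an open question in recovering Sturm--Liouville-type operators with delay}, Appl. Math. Lett. 113 (2021), 106862.

\bibitem{DB22} Djuri\'c N., Buterin S., {\it Iso-bispectral potentials for Sturm--Liouville-type operators with small delay}, Nonlinear Anal. Real World Appl. 63 (2022), 103390.

\bibitem{But22} Buterin S., {\it On the uniform stability of recovering sine-type functions with asymptotically separated zeros}, Math. Notes 111 (2022), no.~3.

\bibitem{Bond} Bondarenko N.P., {\it Stability of the inverse Sturm--Liouville problem on a quantum tree}, arXiv:2510.01920.

\bibitem{Kuz} Kuznetsova M., {\it Uniform stability of recovering the Sturm--Liouville operator on a star-graph}, arXiv:2606.09405.

\bibitem{KPS} Kostrykin V., Potthoff J., Schrader R., {\it Heat kernels on metric graphs and a trace formula}, Contemp. Math. 447 (2007), 175--198; arXiv:math-ph/0701009.

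\bibitem{Roth} Roth J.-P., {\it Le spectre du laplacien sur un graphe}, Lecture Notes in Math. 1096, Springer, 1984, 521--539.

\bibitem{JP} Jost R., Pais A., {\it On the scattering of a particle by a static potential}, Phys. Rev. 82 (1951), 840--851.

\bibitem{Simon} Simon B., {\it Trace Ideals and Their Applications}, 2nd ed., AMS, Providence, 2005.

\bibitem{AK} Avdonin S., Kurasov P., {\it Inverse problems for quantum trees}, Inverse Probl. Imaging 2 (2008), 1--21.

\end{thebibliography}

\end{document}
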